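\documentclass[12pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pf}{\noindent\underline{Proof}: }

\title{The Mallows--Sloane bound for self-dual codes over $\Z/m\Z$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove the conjecture of Bannai, Dougherty, Harada and Oura that a Type II code of length $n$ over $\Z/2k\Z$ has minimum Euclidean weight at most $4k\lfloor n/24\rfloor+4k$. This was known for $k\leqslant 6$. The argument applies to all self-dual codes over $\Z/m\Z$ with $m\geqslant 5$. We also extend Rains's asymptotic bound for unimodular lattices to these codes, uniformly in $m$. In particular, the length of an extremal code is bounded by an absolute constant.
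\end{abstract}

\tableofcontents

\section{Euclidean weights of self-dual codes: statement of the main result}

Let $m\geqslant 2$ and $n\geqslant 1$ be integers and write $\Z_m=\Z/m\Z$. A {\em code} of length $n$ over $\Z_m$ is a subgroup $C$ of $\Z_m^n$. It is {\em self-dual} if it equals its orthogonal complement for the pairing $x_1y_1+\cdots+x_ny_n$. The {\em Euclidean weight} of $z\in\Z_m^n$ is
$$w(z)=\min\{x_1^2+\cdots+x_n^2\mid x\in\Z^n,\ x\equiv z \bmod m\},$$
and $d(C)$ denotes the least Euclidean weight of a nonzero element of $C$. When $m=2k$ is even, a self-dual code is of {\em Type II} if all its Euclidean weights are divisible by $4k$. The length of such a code is a multiple of $8$ \cite{BDHO}.

The function
$$\psi(x)=\sum_{r\geqslant 1}\frac{2r\,x^{2r}}{1-x^{2r}}$$
is an increasing bijection from $[0,1)$ onto $[0,\infty)$. Let $y_0>0$ be the solution of $\psi(e^{-\pi y_0})=1/12$ and put
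$$\kappa=\frac1{12}-\psi(e^{-\pi/y_0}).$$
Thus $\kappa<1/12$. Numerically, $y_0=0.5235\ldots$ and $\kappa=0.083321\ldots$

\begin{theo}\label{main}
Let $m\geqslant 5$ and let $C$ be a self-dual code of length $n$ over $\Z_m$.
\begin{enumerate}[(i)]
\item If $n\neq 23$, then
$$d(C)\leqslant 2m\left\lfloor\frac n{24}\right\rfloor+2m.$$
If $n=23$, then $d(C)\leqslant 3m$.
\item For every $\varepsilon>0$ there is an integer $n_0$, depending on $\varepsilon$ but not on $m$, such that $d(C)\leqslant(\kappa+\varepsilon)mn$ whenever $n\geqslant n_0$.
\end{enumerate}
\end{theo}

For Type II codes over $\Z_2$ and $\Z_4$, the inequality in (i) is due to Mallows and Sloane \cite{MS} and to Bonnecaze, Sol\'e, Bachoc and Mourrain \cite{BSBM} respectively. Together with these two cases, Theorem \ref{main} settles a conjecture of Bannai, Dougherty, Harada and Oura \cite{BDHO}.

\begin{cor}\label{typeII}
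For all $k\geqslant 1$, every Type II code $C$ of length $n$ over $\Z_{2k}$ satisfies $d(C)\leqslant 4k\lfloor n/24\rfloor+4k$.
\end{cor}

This inequality was obtained in \cite{BDHO} under the assumption $\lfloor n/24\rfloor\leqslant k-2$, and by Harada and Miezaki \cite{HM1} in all lengths for $3\leqslant k\leqslant 6$. To our knowledge it has remained open for every $k\geqslant 7$. For self-dual codes not assumed to be of Type II, bounds of the same shape were known in all lengths for $m=2,3,4$ (see \cite{Ra1}, \cite{MS}, \cite{RS2}), and for every $m$ in lengths up to $48$ \cite{Ha}. The bounds for $m=2$ and $m=4$ carry an extra term when $n\equiv 22$ and $n\equiv 23$ modulo $24$ respectively. By Theorem \ref{main}, no such infinite family of exceptions is needed once $m\geqslant 5$. The constant $\kappa$ is the one found by Rains \cite{Ra2} for the minimal norm of unimodular lattices.

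As in \cite{BDHO} and \cite{HM1}, we work with the theta series of the unimodular lattice attached to $C$. By the theorems of Mallows, Odlyzko and Sloane \cite{MOS} and of Rains and Sloane \cite{RS1}, this lattice has a nonzero vector of norm at most $2\lfloor n/24\rfloor+2$ if $n\neq 23$. The difficulty is that the lattice contains $\sqrt m\,\Z^n$. For large $n$ this sublattice already has exponentially many vectors of such norms, and all of them reduce to the zero codeword. We keep the linear forms used in \cite{RS1} and \cite{Ra2}, and show that these vectors do not change their signs. For (i), the key point is that the form is a coefficient of a product in which one factor has rapidly increasing coefficients in each parity class. Two terms of the other factor then dominate all the others, whatever $m$ and $n$ are.

Codes attaining the bound in (i) are called {\em extremal}. Extremal Type II codes exist for every $k$ in the lengths $8,16,\ldots,64$ \cite{HM2}, and Miezaki \cite{Mi} showed that they do not exist in large lengths when $2\leqslant k\leqslant 6$. Since $\kappa<1/12$, part (ii) gives a single length beyond which there is no extremal code over any $\Z_m$ with $m\geqslant 5$. We have not computed this length.

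\section{Reduction to unimodular lattices}

All lattices are integral and positive definite, and the {\em norm} of a vector $v$ is $|v|^2=v\cdot v$. Let $\Lambda$ be a unimodular lattice of rank $n$. We call a sublattice $M\subset\Lambda$ {\em sparse} if its nonzero vectors have norm at least $5$ and if it has an orthogonal decomposition $M=L_1\oplus\cdots\oplus L_p$ such that
\begin{equation}\label{sparse}
\sum_{j=1}^p\ \sum_{v\in L_j}|v|^2\,3^{-|v|^2}\leqslant\frac n{20}.
\end{equation}

\begin{theo}\label{lattice}
Let $\Lambda$ be a unimodular lattice of rank $n\geqslant 1$ and let $M$ be a sparse sublattice.
\begin{enumerate}[(i)]
\item The set $\Lambda\setminus M$ contains a vector of norm at most $2\lfloor n/24\rfloor+2$ if $n\neq 23$, and of norm at most $3$ if $n=23$.
\item For every $\varepsilon>0$ there is an integer $n_0$, depending only on $\varepsilon$, such that $\Lambda\setminus M$ contains a vector of norm at most $(\kappa+\varepsilon)n$ whenever $n\geqslant n_0$.
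\end{enumerate}
\end{theo}

\begin{lem}\label{reduction}
Theorem \ref{lattice} implies Theorem \ref{main}.
\end{lem}

\pf Given $C$, set
$$\Lambda=\frac1{\sqrt m}\{x\in\Z^n\mid x\bmod m\in C\},\qquad M=\sqrt m\,\Z^n.$$
The same construction applied to $C^\perp$ gives the dual of $\Lambda$, so $\Lambda$ is unimodular. The lattice $M$ is the orthogonal sum of $n$ copies of $\sqrt m\,\Z$. As $y\mapsto y3^{-y}$ decreases for $y\geqslant 1$, each copy contributes at most
$$2\sum_{x\geqslant 1}5x^2\,3^{-5x^2}=\frac{10}{243}+\frac{40}{3^{20}}+\cdots<\frac1{20}$$
to the left side of \eqref{sparse}. Hence $M$ is sparse. A vector $v\in\Lambda\setminus M$ gives a nonzero codeword $\sqrt m\,v\bmod m$, whose Euclidean weight is at most $m|v|^2$. $\blacksquare$

\medskip

From now on, $\Lambda$ and $M=L_1\oplus\cdots\oplus L_p$ are as in Theorem \ref{lattice}.

\section{Shadows and the case of small rank}

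The arguments of this section are those of Rains and Sloane \cite{RS1}. We give them in the form needed later.

For a Laurent series $f$ in $q$, we write $[q^j]f$ for the coefficient of $q^j$ and $Df=q\,df/dq$. The notation $f\preccurlyeq g$ means that $g-f$ has nonnegative coefficients. Since $[q^0]Df=0$, a series $h$ with leading exponent $d$ satisfies
\begin{equation}\label{residue}
[q^0]\Big(h^j\,\frac{Dh}{h}\Big)=\begin{cases} d&\mbox{if } j=0,\\ 0&\mbox{if } j\in\Z\setminus\{0\}.\end{cases}
\end{equation}
Set
$$A=\prod_{r\geqslant 1}(1+q^{2r-1}),\qquad B=\prod_{r\geqslant 1}(1-q^{2r})^{-1},\qquad E=\prod_{r\geqslant 1}(1+q^{2r}),$$
$$u=q^{-1}A^{24},\qquad t=q^2E^{24}.$$
By Jacobi's triple product identity,
$$\theta:=\sum_{x\in\Z}q^{x^2}=\frac{A^2}{B},\qquad \theta_2:=\sum_{x\in\Z+1/2}q^{x^2}=2q^{1/4}\frac{E^2}{B}.$$
For a lattice or a translate of a lattice $L$, put $\Theta_L=\sum_{v\in L}q^{|v|^2}$. The {\em shadow} of $\Lambda$ is
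$$S=\{v'/2\mid v'\in\Lambda,\ v'\cdot v\equiv v\cdot v\bmod 2\mbox{ for all }v\in\Lambda\}.$$
We use Hecke's description of $\Theta_\Lambda$ and the corresponding formula of Conway and Sloane for $\Theta_S$ (see \cite{CS}, \cite{RS1}).

\begin{prop}[Hecke, Conway--Sloane]\label{Hecke}
There are real numbers $a_j$, $j\geqslant 0$, with $a_j=0$ for $j>n/8$, such that
$$\Theta_\Lambda=\theta^n\sum_j a_ju^{-j},\qquad \Theta_S=\theta_2^n\sum_j(-1)^j2^{-12j}a_jt^{-j}.$$
\end{prop}

(In the notation of \cite{CS}, $u=\theta_3(q)^8/\Delta_8(q)$ and $2^8t=\theta_2(q)^8/\theta_4(q^2)^8$.)

For an integer $i>n/12$, we define a linear form on power series by
$$\alpha_i(f)=-[q^0]\Big(f\,\theta^{-n}u^i\,\frac{Du}{u}\Big).$$

\begin{lem}\label{forms}
Let $i>n/12$ and put $c=24i-2n$, so that $c\geqslant 2$.
\begin{enumerate}[(i)]
\item We have $\alpha_i(\Theta_\Lambda)=a_i$ and $(-1)^ia_i\geqslant 0$.
\item For every power series $f$,
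\begin{align}
\alpha_i(f)&=[q^i]\Big(f\,\Big(1-24\frac{DA}{A}\Big)A^cB^n\Big),\label{first}\\
-i\,\alpha_i(f)&=[q^i]\big((nf\,D\theta-\theta\,Df)A^{c-2}B^{n+1}\big).\label{second}
\end{align}
In particular, $\alpha_i(f)$ depends only on $f$ modulo $q^{i+1}$.
\end{enumerate}
\end{lem}

\pf The equality $\alpha_i(\Theta_\Lambda)=a_i$ follows from Proposition \ref{Hecke} and \eqref{residue} with $h=u$. Taking $h=t$ instead, we get
\begin{align*}
(-1)^i2^{1-12i}a_i&=[q^0]\Big(\Theta_S\,\theta_2^{-n}t^i\,\frac{Dt}{t}\Big)\\
&=2^{-n}[q^0]\big(q^{2i-n/4}\,\Theta_S\,B^nE^{c-1}(2E+24DE)\big).
\end{align*}
All the factors in the last product have nonnegative coefficients, which proves (i).

Formula \eqref{first} results from $\theta^{-n}u^i=q^{-i}A^cB^n$ and $-Du/u=1-24DA/A$. For \eqref{second}, integration by parts gives
$$-i\,\alpha_i(f)=[q^0]\big(f\theta^{-n}D(u^i)\big)=-[q^0]\big(u^iD(f\theta^{-n})\big),$$
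and we use $\theta^{-n-1}u^i=q^{-i}A^{c-2}B^{n+1}$. $\blacksquare$

\begin{lem}\label{criterion}
Let $i>n/12$ be an integer which is even or larger than $n/8$. If $\alpha_i(\Theta_M)<0$, then $\Lambda\setminus M$ contains a vector of norm at most $i$.
\end{lem}

\pf Otherwise $\Theta_\Lambda\equiv\Theta_M$ modulo $q^{i+1}$, so that $a_i=\alpha_i(\Theta_M)<0$. But $a_i\geqslant 0$ for even $i$ by Lemma \ref{forms}, and $a_i=0$ for $i>n/8$. $\blacksquare$

\medskip

This is enough to prove Theorem \ref{lattice} (i) for $n\leqslant 23$. Indeed, $\Theta_M\equiv 1$ modulo $q^5$ and $D\theta=2q+8q^4+\cdots$. For $n\leqslant 22$, formula \eqref{second} gives $\alpha_2(\Theta_M)=-n(46-2n)<0$. For $n=23$ it gives $3\alpha_3(\Theta_M)=-46\,[q^2](A^{24}B^{24})<0$, and $3>23/8$. Lemma \ref{criterion} applies in both cases.

\section{The contribution of the sublattice}

In what follows, coefficients of negative index of a power series are zero.

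\begin{lem}\label{growth}
Let $N\geqslant 1$, let $f$ be a power series with nonnegative coefficients, and write $fB^N=\sum_jg_jq^j$. Then
$$g_{j-2}\leqslant\frac j{2N}\,g_j\qquad(j\geqslant 0).$$
\end{lem}

\pf We have $fB^N=h\,(1-q^2)^{-N}$, where $h=\sum h_jq^j$ has nonnegative coefficients. The coefficient $p_r=\binom{N+r-1}{r}$ of $q^{2r}$ in $(1-q^2)^{-N}$ satisfies $p_{r-1}\leqslant (r/N)p_r$. Therefore
$$g_{j-2}=\sum_{1\leqslant r\leqslant j/2}p_{r-1}h_{j-2r}\leqslant\frac j{2N}\sum_{1\leqslant r\leqslant j/2}p_rh_{j-2r}\leqslant\frac j{2N}\,g_j.\quad\blacksquare$$

\begin{prop}\label{negative}
If $n\geqslant 24$ and $i=2\lfloor n/24\rfloor+2$, then $\alpha_i(\Theta_M)<0$.
\end{prop}

\pf Put $c=24i-2n\geqslant 2$ and
$$G=\sum_{j=1}^pD\Theta_{L_j},\qquad T=\Theta_M\,A^{c-2}B^{n+1}=\sum_jT_jq^j.$$
Each $\Theta_{L_j}$ has nonnegative coefficients and constant term $1$, so
$$D\Theta_M=\sum_{j}D\Theta_{L_j}\prod_{l\neq j}\Theta_{L_l}\preccurlyeq G\,\Theta_M.$$
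Write $H=\theta G=\sum_eH_eq^e$. Since $2q+8q^4\preccurlyeq D\theta$, formula \eqref{second} yields
\begin{equation}\label{lower}
-i\,\alpha_i(\Theta_M)\geqslant[q^i]\big((nD\theta-H)T\big)\geqslant 2nT_{i-1}+8nT_{i-4}-\sum_eH_eT_{i-e}.
\end{equation}

The $H_e$ are nonnegative, and they vanish for $e<5$ because $M$ is sparse. Condition \eqref{sparse} says that $G(1/3)\leqslant n/20$, and $\theta(1/3)<1.7$. Hence $H(1/3)\leqslant 0.085\,n$.

On the other hand, $i\leqslant n/12+2\leqslant 2n/9$. By Lemma \ref{growth} we thus have $T_{j-2}\leqslant T_j/9$ for all $j\leqslant i$. For $e\geqslant 5$ this gives
$$T_{i-e}\leqslant 3^{1-e}\,T_{i-1}\ \mbox{ if $e$ is odd},\qquad T_{i-e}\leqslant 3^{4-e}\,T_{i-4}\ \mbox{ if $e$ is even}.$$
Consequently
$$\sum_eH_eT_{i-e}\leqslant H(1/3)\,(3T_{i-1}+81T_{i-4})\leqslant nT_{i-1}+7nT_{i-4}.$$
Inserting this in \eqref{lower}, we find
$$-i\,\alpha_i(\Theta_M)\geqslant n(T_{i-1}+T_{i-4}).$$
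The integer $i-4$ is even and nonnegative, so $T_{i-4}\geqslant[q^{i-4}]B>0$. $\blacksquare$

\medskip

The integ $i$ in Proposition \ref{negative} is even and larger than $n/12$. Lemma \ref{criterion} therefore completes the proof of Theorem \ref{lattice} (i), and with it the proof of Corollary \ref{typeII}.

\section{End of the proof: the asymptotic bound}

Following the method of \cite{MOS} and \cite{Ra2}, we combine two consecutive forms $\alpha_i$ and determine the sign of the result on monomials by the saddle point method. Write $B^n=\sum_jb_jq^j$, so that $b_j>0$ for even $j\geqslant 0$ and $b_j=0$ otherwise. Note that $\psi=DB/B$. We put
$$x_0=e^{-\pi y_0},\qquad x_1=e^{-\pi/y_0}.$$
Since $\psi(1/20)<0.0051<1/12$, we have $x_0>1/20>e^{-\pi}$, and hence $x_1<e^{-\pi}$.

For a power series $F=\sum_rf_rq^r$ converging in the unit disc and for $\delta\in\{0,1\}$, set
$$F_\delta(x)=\sum_{l\geqslant 0}f_{\delta+2l}\,x^{2l}=\frac{F(x)+(-1)^\delta F(-x)}{2x^\delta}.$$

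\begin{lem}\label{saddle}
Consider a sequence of pairs of integers $(n,s)$ with $n\to\infty$, $s\geqslant 0$, $s\equiv\delta\bmod 2$ and $s/n\to\psi(x)$, where $x\in[0,x_0]$. Then
$$\frac{[q^s](FB^n)}{b_{s-\delta}}\longrightarrow F_\delta(x).$$
\end{lem}

\pf The quotient equals $\sum_lf_{\delta+2l}\,b_{s-\delta-2l}/b_{s-\delta}$. By Lemma \ref{growth},
$$b_{s-\delta-2l}/b_{s-\delta}\leqslant(s/2n)^l,$$
which is at most $9^{-l}$ for large $n$. By dominated convergence it suffices to show that each of these ratios tends to $x^{2l}$. For $x=0$ this follows from the same inequality.

For $x>0$ we apply the saddle point estimate for large powers \cite[Theorem VIII.8]{FS} to $P(z)=\prod_{r\geqslant 1}(1-z^r)^{-1}$. It states that, for $R(z)=1$ or $R(z)=z$ and uniformly for $N/n$ in a compact subset of $(0,\infty)$,
$$[z^N]\big(R(z)P(z)^n\big)\sim R(\zeta)\,\frac{P(\zeta)^n}{\zeta^{N+1}\sqrt{2\pi n\xi}}.$$
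Here $\zeta\in(0,1)$ is the solution of $\zeta P'(\zeta)/P(\zeta)=N/n$, and $\xi>0$ depends only on $N/n$. We divide the two estimates and use $B(q)=P(q^2)$. This shows that $b_{j-2}/b_j\to x^2$ when $j$ is even and $j/n\to\psi(x)$, as required. $\blacksquare$

\medskip

We also need the behaviour of $u$ on $(0,1)$. Proposition \ref{Hecke} gives $\Theta_{E_8}/\theta^8=1-16/u$, so Poisson summation implies $u(e^{-\pi y})=u(e^{-\pi/y})$. In particular $u(x_0)=u(x_1)$ and $Du(e^{-\pi})=0$. Moreover,
$$\frac{Du}{u}(x)=-1+24\sum_{r\geqslant 1}\frac{(2r-1)x^{2r-1}}{1+x^{2r-1}}$$
is strictly increasing. Thus $Du<0$ on $(0,e^{-\pi})$ and $Du>0$ on $(e^{-\pi},1)$.

Fix $\varepsilon>0$. All the choices and implied constants below depend on $\varepsilon$ only. Choose $x_2\in(0,x_1)$ with $\psi(x_2)>\psi(x_1)-\varepsilon/2$, and then a real number $J$ with $u(x_1)<J<u(x_2)$. The function
$$\Phi=\Big(1-24\frac{DA}{A}\Big)(A^{24}-Jq)=-q\,\frac{Du}{u}\,(u-J)$$
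is holomorphic in the unit disc and $\Phi(0)=1$. It is positive on the compact set
$$X=[0,x_2]\cup[1/20,x_0].$$
Indeed, $Du<0$ and $u>J$ on $(0,x_2]$, while $Du>0$ and $u\leqslant u(x_0)<J$ on $[1/20,x_0]$.

\begin{lem}\label{parity}
There is $c_0\geqslant 2$ such that, for every integer $c\geqslant c_0$, the series $F=A^c\Phi$ satisfies $F_0>0$ and $F_1>0$ on $X$.
\end{lem}

\pf The function $|\Phi(-x)|/\Phi(x)$ is Lipschitz on $X$ and equals $1$ at $0$. It is therefore at most $e^{Kx}$ on $X$, for some $K>0$. Also $0<A(-x)/A(x)\leqslant(1-x)/(1+x)\leqslant e^{-2x}$. If $2c\geqslant K+1$, it follows that $|F(-x)|\leqslant e^{-x}F(x)$ on $X$. Hence
$$F_\delta(x)\geqslant F(x)\,\frac{1-e^{-x}}{2x^\delta}>0\qquad(x\in X,\ x\neq 0).$$
Letting $x\to 0$ gives $F_1(0)\geqslant 1/2$, and $F_0(0)=1$. $\blacksquare$

\medskip

Let $i$ be the least even integer such that $c=24i-2n\geqslant c_0$. Then $i=n/12+O(1)$, and $F=A^c\Phi$ runs through a finite set as $n$ varies. Consider the linear form
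$$\ell=\alpha_{i+1}-J\alpha_i.$$
Since $i$ is even and $J>0$, Lemma \ref{forms} (i) gives
\begin{equation}\label{ellLambda}
\ell(\Theta_\Lambda)=a_{i+1}-Ja_i\leqslant 0.
\end{equation}
By \eqref{first}, we have $\ell(q^e)=[q^{i+1-e}](FB^n)$ for every $e\geqslant 0$. Let $I$ be the set of integers $e\geqslant 0$ such that
$$\psi(x_2)\,n<i+1-e<\psi(1/20)\,n.$$

\begin{lem}\label{signs}
For $n$ large enough, the following statements hold.
\begin{enumerate}[(i)]
\item $\ell(q^e)\geqslant 0$ for every integer $e\geqslant 0$ outside $I$.
\item $\ell(\Theta_M)>0$.
\end{enumerate}
\end{lem}

\pf We claim that there is $\eta>0$ such that, for $n$ large enough,
\begin{equation}\label{eta}
[q^s](FB^n)\geqslant\eta\,b_{2\lfloor s/2\rfloor}\qquad\mbox{whenever } 0\leqslant s\leqslant i+1\mbox{ and } i+1-s\notin I.
\end{equation}
If not, there is a sequence of such pairs $(n,s)$, with $n\to\infty$, along which the quotient $[q^s](FB^n)/b_{2\lfloor s/2\rfloor}$ has a nonpositive upper limit. After passing to a subsequence, $F$ and the parity $\delta$ of $s$ are constant, and $s/n$ converges. As $(i+1)/n\to\psi(x_0)$, the limit is $\psi(x)$ for some $x\in X$. By Lemmas \ref{saddle} and \ref{parity}, the quotient then tends to $F_\delta(x)>0$. This contradiction proves \eqref{eta}. Statement (i) follows, because $\ell(q^e)=0$ for $e>i+1$.

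For (ii), we compare the contribution of the zero vector with that of the vectors of $M$ whose norm lies in $I$. By \eqref{eta} and Lemma \ref{growth},
$$\ell(1)\geqslant\eta\,b_i\geqslant\eta\,(2n/i)^{i/2}\geqslant e^{0.13n}$$
for large $n$, since $i/n\to 1/12$ and $(\log 24)/24>0.132$. For $j\in I$, Cauchy's inequality on the circle $|q|=1/20$ gives
$$|\ell(q^j)|=O\big(B(1/20)^n\,20^{\psi(1/20)n}\big)=O(e^{0.018n}),$$
where we used $\log B(1/20)<0.0026$, $\psi(1/20)<0.0051$ and $\log 20<3$. Next, as the nonzero vectors of $M$ have norm at least $5$, condition \eqref{sparse} implies
$$\Theta_M(1/3)\leqslant\exp\Big(\sum_{j=1}^p\big(\Theta_{L_j}(1/3)-1\big)\Big)\leqslant e^{n/100}.$$
The number of vectors of $M$ of norm at most $i+1$ is therefore at most $3^{i+1}e^{n/100}=O(e^{0.102n})$. By (i), the vectors whose norm is outside $I$ contribute nonnegative terms. Altogether,
$$\ell(\Theta_M)\geqslant e^{0.13n}-O(e^{0.12n}),$$
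which is positive for large $n$. $\blacksquare$

\medskip

Let $n$ be large. By \eqref{ellLambda} and Lemma \ref{signs} (ii),
$$\sum_{v\in\Lambda\setminus M}\ell(q^{|v|^2})=\ell(\Theta_\Lambda)-\ell(\Theta_M)<0.$$
Lemma \ref{signs} (i) then provides a vector $v\in\Lambda\setminus M$ with $|v|^2\in I$. For this vector,
$$|v|^2<i+1-\psi(x_2)\,n\leqslant\Big(\kappa+\frac\varepsilon2\Big)n+O(1)\leqslant(\kappa+\varepsilon)n.$$
None of the lower bounds imposed on $n$ depends on $\Lambda$ or $M$. This proves Theorem \ref{lattice} (ii), and Theorem \ref{main} follows by Lemma \ref{reduction}.

\end{document}
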